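# Transverse slices to winding-invariant primes in quantum groups and quantum matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a generic quantized coordinate ring $\mathcal O_q(G)$ or a quantum Schubert cell algebra, for instance an algebra of quantum matrices. We show that, around each prime ideal $J$ invariant under winding automorphisms, an Ore localization of $A$ is a twisted tensor product of the standard localization of $A/J$ with one or two quantum Schubert cells. Three applications are given. All Ext groups between simple $A$-modules are reduced to the stratum and the slice. The graph of links of $\operatorname{spec}A$ is determined, with multiplicities. Finally, for transcendental $q$, a winding-invariant prime factor of $\mathcal O_q(G)$ has finite global dimension if and only if the two associated Schubert varieties are smooth.

## Introduction

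Let $k$ be a field and $q\in k^\times$ a non-root of unity. Let $A$ be either $\mathcal O_q(G)$, with $G$ simple and simply connected, or a quantum Schubert cell algebra. The second class includes $\mathcal O_q(M_{m,n}(k))$. A torus $H$ acts on $A$, by winding automorphisms in the group and matrix cases, with finitely many invariant primes. To each *$H$-prime* $J$ belongs a localization $T_J$ of $A/J$, which controls one stratum of $\operatorname{spec}A$.

Passing to $A/J$ discards the directions transverse to the stratum. These carry links between primes, extensions between simple modules, and the singularities of the closures of larger strata. Our main result, Theorem 2.4, restores them. It gives an Ore localization $A_J$ of $A$ itself such that
$$A_J=T_J\otimes N_J,\qquad nt=\sigma_\beta(t)\,n\quad(t\in T_J,\ n\in (N_J)_\beta).$$
Here $N_J$ is a quantum Schubert cell or a twisted product of two, and the $\sigma_\beta$ are explicit elements of $H$. No completion is needed. We deduce the following.

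1. A Künneth formula gives all Ext groups between simple $A$-modules (Theorem 3.3).
2. Apart from self-links, the links in $\operatorname{spec}A$ are exactly $\sigma_\beta(P)\rightsquigarrow P$, with $\beta$ an indecomposable root of the slice (Theorem 3.6). For quantum matrices these roots correspond to the $H$-primes immediately below $J$.
3. For $q$ transcendental over $\mathbb Q$, the $H$-prime factor of $\mathcal O_q(G)$ indexed by $(u,v)$ has finite global dimension exactly when the Schubert varieties $X_u$ and $X_v$ are smooth (Theorem 4.4).

For the proof, we cut a convex order on the positive roots into two intervals. The raising operators of the first interval generate one coideal subalgebra, and the lowering operators of the second generate another. Every factor of the $R$-matrix acts trivially on a pair of invariants of these two algebras, so such invariants commute up to powers of $q$. We then show that, after localization, the two algebras of invariants generate everything freely.

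**Algebraic background.** Goodearl and Lenagan [8] obtained tensor product decompositions for certain localized *factor* algebras of $\mathcal O_q(M_n(k))$ and used them to describe the $H$-primes. The Gauss decomposition of the big cell, which is their model, corresponds to the case $u=v=1$ below. Their conjecture that $H$-primes are generated by quantum minors was proved for transcendental $q$ by Launois [20] and in general by Casteels [6].

The strata for $\mathcal O_q(G)$ are described in [14, 11, 26], and those for quantum Schubert cells in [10, 22, 24, 25]. Brown and Goodearl [3] showed that cliques in $\operatorname{spec}\mathcal O_q(G)$ are orbits of free abelian groups of automorphisms, and they bounded the ranks of these groups. We find the links themselves, and the exact ranks for primitive ideals. For enveloping algebras of solvable Lie algebras, the corresponding problem was treated by Brown and du Cloux [2].

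The closest antecedent of our decomposition is due to Tanisaki [23], who factored localizations of $\mathcal O_q(G)$ over one algebra of invariants in order to construct modules; see also [1]. Lemma 1.5 is a statement of that kind. The second algebra of invariants is what turns it into a decomposition of algebras. Our results are local, and the global gluing of the strata is not treated here.

**Geometric background.** Let $\mathbf B^\pm$ be opposite Borel subgroups with unipotent radicals $\mathbf N^\pm$. The groups $\mathbf N^-\cap u\mathbf N^-u^{-1}$ and $\mathbf N^+\cap v\mathbf N^+v^{-1}$, acting by left translation, sweep out a neighbourhood of the double Bruhat cell $\mathbf B^+u\mathbf B^+\cap\mathbf B^-v\mathbf B^-$. This follows from two applications of the Kazhdan–Lusztig product decomposition [16, Lemma A4], [17]. Lu and Yu [21] showed that, on a shifted big cell, the two factors of that decomposition interact in the standard Poisson structure only through the torus. Theorem 1.6 is a quantum counterpart of their observation.

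**Some notation and conventions.** We follow [12] for $U=U_q(\mathfrak g)$. Thus $\Delta(E_i)=E_i\otimes1+K_i\otimes E_i$ and $\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i$. Write $\Lambda^+$ for the dominant weights, $Q\supset Q^+$ for the root lattice and its positive cone, $\rho$ for the sum of the fundamental weights, and $w_0$ for the longest element of $W$. Set $\Phi_w=\Phi^+\cap w\Phi^-$, so that $\Phi^+=\Phi_w\sqcup\Phi_{ww_0}$. The quantum Schubert cell $U[w]\subseteq U^+$ has PBW generators with weights $\Phi_w$.

The noetherian domain $R=\mathcal O_q(G)$ is spanned by the matrix coefficients $c_{\xi,m}(x)=\xi(xm)$ of the simple modules $V(\lambda)$. If $\xi\in(V(\lambda)_\nu)^*$ and $m\in V(\lambda)_\mu$, then $c_{\xi,m}$ has *left weight* $\nu$ and *right weight* $\mu$. The torus $H$ acts through this bigrading. For $\beta\in Q$ and $a$ of left weight $\nu$, put
$$\sigma_\beta(a)=q^{-(\beta,\nu)}a.$$
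A homogeneous element is *$q$-central* if it commutes with all homogeneous elements up to powers of $q$. The rule $(a\cdot x)(y)=a(xy)$ makes $R$ a right $U$-module algebra.

Let $v_{w\lambda}\in V(\lambda)$ be the extremal vectors. The coefficients $c_{\xi,v_\lambda}$, respectively $c_{\xi,v_{w_0\lambda}}$, span subalgebras $R^+$ and $R^-$. As right $U$-module algebras, both are $\bigoplus_\lambda V(\lambda)^*$ with the Cartan product, and both are noetherian [14, §9.1], [26, §2.3].

For $\mathcal F=R^\pm$ we identify $\mathcal F_\lambda$ with $V(\lambda)^*$. Let $\mathcal C_w(\mathcal F)$ consist of the nonzero elements of left weight $w\lambda$ in $\mathcal F_\lambda$, for all $\lambda\in\Lambda^+$. It is an Ore set in $\mathcal F$ and in $R$ by (6.5). The Demazure ideals of $\mathcal F$ are
$$I^\pm_w(\mathcal F)=\bigoplus_\lambda(U^\pm v_{w\lambda})^\perp .$$
Augmentation ideals carry the subscript $>0$.

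## 1. A splitting theorem

This section splits off a single quantum Schubert cell. The facts about $U$ that it uses are collected in the Appendix.

**1.1.** Fix $w\in W$, a sign $\varepsilon$, and $\mathcal F\in\{R^+,R^-\}$. Put $\mathcal C=\mathcal C_w(\mathcal F)$. Let $L^\pm\subseteq U^\pm$ be the subalgebras of (6.1). Their PBW generators have weights $\Phi_w$ and $-\Phi_{ww_0}$, respectively. Set $L=L^\varepsilon$ and $L'=L^{-\varepsilon}$.

An element is *$L$-invariant* if $L_{>0}$ kills it, and a superscript $L$ denotes invariants. The elements of $\mathcal C$ are invariant under both $L$ and $L'$, because their weights are extremal.

Let $B=\widetilde B/I$, where either $\widetilde B=\mathcal F$, or $\widetilde B=R$ and $\mathcal F=R^{-\varepsilon}$. Here $I$ is a bigraded ideal stable under $U^\varepsilon$. Put $\chi(\gamma,\nu)=q^{(\gamma,\nu)}$ if $\varepsilon=+$, and $\chi(\gamma,\nu)=1$ if $\varepsilon=-$.

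**1.2. Lemma.** *Let $a\in B^L$ have left weight $\nu$ and right weight $\mu$.*

(a) *For $b\in B$ and $x\in L_\gamma$, we have $(ab)\cdot x=\chi(\gamma,\nu)\,a(b\cdot x)$.*

(b) *If $f\in\mathcal F^{L'}$ has left weight $\nu'$ and right weight $\mu'$, then $fa=q^{\varepsilon[(\mu,\mu')-(\nu,\nu')]}af$ in $B$.*

*Proof.* Part (a) is immediate from (6.2).

For (b), apply (6.3) to the ordered pair $(f,a)$ if $\varepsilon=+$, and to $(a,f)$ if $\varepsilon=-$. Our assumptions ensure that the formula applies. It passes to $B$ because only $U^\varepsilon$ acts on $a$. The first member of the pair is $L^-$-invariant and the second is $L^+$-invariant. For each $j$, either $F_{\beta_j}\in L^-$ or $E_{\beta_j}\in L^+$. Hence every factor of $\Theta$ fixes the pair, and only the leading term of (6.3) survives. ∎

**1.3.** Let $\overline B=B[\mathcal C^{-1}]$. For $c\in\mathcal C$ of left weight $\nu$ and $x\in L_\gamma$, define
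$$(c^{-1}b)\cdot x=\chi(\gamma,\nu)^{-1}c^{-1}(b\cdot x).$$
By Lemma 1.2(a), this is a well-defined, locally nilpotent action of $L$.

Suppose $c^{-1}b$ is invariant. Some $c'\in\mathcal C$ then annihilates the finite dimensional space $b\cdot L_{>0}$, so $c'b\in B^L$. Thus invariant fractions have invariant numerators. Since $\mathcal C\subseteq\mathcal F^L\cap\mathcal F^{L'}$, denominators commute with homogeneous invariant numerators up to the scalars of Lemma 1.2(b). Both parts of Lemma 1.2 therefore remain true in the localizations. In particular, $\overline B^L$ is a subalgebra.

Let $S$ be the part of $\mathcal F[\mathcal C^{-1}]$ of right weight zero. This is Gorelik's Bruhat cell translate [10]. It is graded by left weights lying in $-wQ^+$, and $S_0=k$. Let $\mathrm{ev}:S\to k$ be the augmentation. Both $L$ and $L'$ act on $S$, and the natural homomorphism $S\to\overline B$ is $L$-linear.

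**1.4. Lemma.** *The pairing $\langle s,x\otimes y\rangle=\mathrm{ev}((s\cdot x)\cdot y)$ between $S_\gamma$ and $(L\otimes L')_\gamma$ is perfect. Consequently $S^L$ has the same character as $L'$. Moreover, $S$ has a graded $L$-submodule $S'$ such that $(s,x)\mapsto\mathrm{ev}(s\cdot x)$ pairs $S'_\gamma$ perfectly with $L_\gamma$.*

*Proof.* For sufficiently dominant $\lambda$ and $c\in\mathcal C\cap\mathcal F_\lambda$, we have $S_\gamma=c^{-1}(V(\lambda)_{w\lambda+\gamma})^*$. Up to a nonzero scalar depending only on $c$ and the weights of $x,y$, the value $\langle c^{-1}f,x\otimes y\rangle$ is $f(xyv_{w\lambda})$. So the pairing is perfect by Lemma 6.4. It follows that $S^L=(L_{>0}\otimes L')^\perp$. Take $S'=(L\otimes L'_{>0})^\perp$. ∎

**1.5. Lemma.** *Let $M\subseteq\overline B$ be a bigraded $L$-submodule with $MS\subseteq M$. Then multiplication $M^L\otimes S'\to M$ is bijective.*

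*Proof.* Grade $L$ and $S'$ by the absolute value of the height. Let $z=\sum a_i\otimes s_i\in M^L\otimes S'_n$, with $a_i$ of left weight $\nu_i$, and let $\bar z$ be its image in $M$. By Lemma 1.2(a), $\bar z\cdot L_m=0$ for $m>n$, while
$$\bar z\cdot x=\sum_i\chi(\gamma,\nu_i)\,\mathrm{ev}(s_i\cdot x)\,a_i\qquad(x\in L_n\text{ of weight }\gamma).$$
Hence $z\mapsto(x\mapsto\bar z\cdot x)$ is a bijection $M^L\otimes S'_n\to\operatorname{Hom}_k(L_n,M^L)$. Looking at top components proves injectivity.

For $0\ne b\in M$, take $n$ maximal with $b\cdot L_n\ne0$. Then $b\cdot L_n\subseteq M^L$. So there is $z$ as above with $(b-\bar z)\cdot L_m=0$ for all $m\ge n$. Induction on $n$ proves surjectivity. ∎

**1.6. Theorem.** *Put $T=\overline B^L$ and $N=S^{L'}$. For $\beta\in Q^+$, let $N_\beta$ be the component of $N$ of left weight $\varepsilon\beta$.*

(a) *Multiplication $T\otimes N\to\overline B$ is bijective, and $nt=\sigma_\beta(t)n$ for $t\in T$ and $n\in N_\beta$.*

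(b) *The ideal of $\overline B$ generated by $I_w^{-\varepsilon}(\mathcal F)$ is $TN_{>0}$. Thus $T$ maps isomorphically onto $\overline B/\langle I_w^{-\varepsilon}(\mathcal F)\rangle$.*

(c) *For $M$ as in Lemma 1.5, we have $M=M^L\otimes N$.*

*Proof.* The commutation rule is Lemma 1.2(b), since $N$ has right weight zero.

Apply Lemma 1.5 to $M=S$, once with each sign. This gives $S=S^L\otimes S'=N\otimes S''$, where $S'$ has the weights of $L$ and $S''$ has those of $L'$. For $\gamma\neq0$, at least one of $S'_\gamma$ and $S''_\gamma$ vanishes. Therefore
$$S_\gamma\subseteq S^L_{>0}S+N_{>0}S.$$
By induction on the height of $-w^{-1}\gamma$, the algebras $S^L$ and $N$ generate $S$. The commutation rule then gives $S=S^LN$. By Lemma 1.4 the characters of $S^L\otimes N$ and $S$ agree, so $S=S^L\otimes N$.

Thus $S$ is freely generated as a left $S^L$-module by either of the spaces $S'$ and $N$. For $M$ as in (c), Lemma 1.5 now yields
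$$M=M^L\otimes S'=M^L\otimes_{S^L}S=M^L\otimes N.$$
This proves (a) and (c).

For (b), recall from (6.1) that $U^{-\varepsilon}v_{w\lambda}=L'v_{w\lambda}$. So a fraction $s=c^{-1}f\in S$ has $f\in I^{-\varepsilon}_w(\mathcal F)$ exactly when $\mathrm{ev}(s\cdot L')=0$. For $n\in N$, $s''\in S''$ and $y\in L'$, Lemma 1.2(a) gives
$$\mathrm{ev}((ns'')\cdot y)=\mathrm{ev}(n)\,\mathrm{ev}(s''\cdot y).$$
The fractions in question therefore form the space $N_{>0}S''=N_{>0}S$, and (b) follows. ∎

**1.7.** Say that a $Q^+$-graded algebra has *type $z$* if it is isomorphic or anti-isomorphic to $U[z]$ as a graded algebra. With the signs interchanged, Theorem 1.6(b) identifies $N$ with the right weight zero part of $(\mathcal F/I_w^\varepsilon(\mathcal F))[\mathcal C^{-1}]$. This algebra does not depend on the choice of $\mathcal F$. By the De Concini–Procesi isomorphism, in the form of [26, Theorem 2.6], it has type $w$ if $\varepsilon=+$ and type $ww_0$ if $\varepsilon=-$.

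## 2. Tensor product decompositions around $H$-primes

We first recall the two stratifications, and then apply Theorem 1.6 to each.

**2.1.** The $H$-primes of $R$ are the ideals
$$I_{u,v}=\langle I_u^+(R^+),\ I^-_{vw_0}(R^-)\rangle\qquad(u,v\in W).$$
We have $I_{u',v'}\subseteq I_{u,v}$ if and only if $u\le u'$ and $v\le v'$ [14, 11], [26, §2]. For $J=I_{u,v}$, put
$$\mathcal E^+=\mathcal C_u(R^+),\qquad \mathcal E^-=\mathcal C_{vw_0}(R^-),\qquad \mathcal E_J=\mathcal E^+\mathcal E^-.$$

**2.2.** For $y\in W$, let $C_y$ be the right weight zero part of $(R^+/I_y^+(R^+))[\mathcal C_y(R^+)^{-1}]$. It has type $y$ and is our model for the quantum Schubert cell. If $\mathfrak g=\mathfrak{sl}_{m+n}$ and $\Phi_y=\{e_i-e_j\mid i\le m<j\}$, then $C_y\cong\mathcal O_q(M_{m,n}(k))$ [22, 24].

The $H$-primes of $C_y$ are the ideals $J_x$ induced by $I_x^-(R^+)$, for $x\le y$, and $x\mapsto J_x$ is a poset isomorphism [24, 25]. For $J=J_x$, let $\mathcal E_J$ consist of the fractions $c^{-1}d$ of right weight zero with $c\in\mathcal C_y(R^+)$ and $d\in\mathcal C_x(R^+)$.

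**2.3.** From now on $A$ is $R$ or $C_y$. By the references above and [7], $\operatorname{spec}A$ is the disjoint union of the strata
$$\operatorname{spec}_JA=\{P\mid P\supseteq J,\ P\cap\mathcal E_J=\varnothing\}.$$
The elements of $\mathcal E_J$ are $q$-central modulo $J$, and $T_J=(A/J)[\mathcal E_J^{-1}]$ is $H$-simple. Consequently $Z(T_J)$ is a Laurent polynomial ring over a field, $T_J$ is free over it, and every ideal of $T_J$ is generated by central elements [4, Chapter II.3].

**2.4. Theorem.** *For each $H$-prime $J$ of $A$, there is an Ore localization $A_J$ of $A$ with subalgebras $T\cong T_J$ and $N_J=\bigoplus_{\beta\in Q^+}(N_J)_\beta$ such that*
$$A_J=T\otimes N_J,\qquad nt=\sigma_\beta(t)n\quad(t\in T,\ n\in(N_J)_\beta).$$
*The composite $A\to A_J\to A_J/T(N_J)_{>0}\cong T_J$ is the natural map. Moreover:*

(a) *If $A=C_y$ and $J=J_x$, then $N_J$ has type $x$.*

(b) *If $A=R$ and $J=I_{u,v}$, then $N_J=N^-\otimes N^+$, where $N^+$ has type $uw_0$ and $N^-$ has type $vw_0$. These factors satisfy $n^+n^-=\sigma_\beta(n^-)n^+$ for $n^+\in N^+_\beta$.*

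*Proof.* We use the following observation. In a decomposition $T\otimes N$ as in Theorem 1.6, an Ore set $\mathcal E$ of homogeneous elements of $T$ is an Ore set in $T\otimes N$, with localization $T[\mathcal E^{-1}]\otimes N$. This holds because $\mathcal E$ commutes with each $N_\beta$ up to scalars.

(a) Apply Theorem 1.6 with $\mathcal F=R^+$, $w=x$, $\varepsilon=+$ and $B=R^+/I_y^+(R^+)$. The elements of $\mathcal C_y(R^+)$ are $U^+$-invariant in $B$. So they lie in the first tensor factor, and they are $q$-central by (6.3). Invert them and take right weight zero. This gives $C_y[\mathcal E_J^{-1}]=T\otimes N$. By Theorem 1.6(b), $T\cong T_J$.

(b) First apply Theorem 1.6 with $\mathcal F=R^+$, $w=u$, $\varepsilon=-$ and $B=R$. We obtain
$$R[(\mathcal E^+)^{-1}]=T_1\otimes N^+,\qquad T_1\cong B_1[(\mathcal E^+)^{-1}],\qquad B_1=R/\langle I_u^+(R^+)\rangle .$$

The ideal $\langle I_u^+(R^+)\rangle$ is $U^+$-stable. So the theorem applies again, with $\mathcal F=R^-$, $w=vw_0$, $\varepsilon=+$ and $B=B_1$. It gives
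$$B_1[(\mathcal E^-)^{-1}]=T_2\otimes N^-,\qquad T_2\cong(R/J)[(\mathcal E^-)^{-1}].$$

As in (a), $\mathcal E^+$ is $U^+$-invariant and $q$-central in $B_1$. Inverting it gives $T_1[\mathcal D^{-1}]=T\otimes N^-$, where $\mathcal D$ is the image of $\mathcal E^-$ in $T_1$ and $T\cong T_J$. Now set
$$A_J=(T_1\otimes N^+)[\mathcal D^{-1}]=T\otimes N^-\otimes N^+ ,$$
and grade $N^-\otimes N^+$ by total degree in $Q^+$.

Each element of $\mathcal D$ is a left and a right fraction with denominator in $\mathcal E^+$ and homogeneous numerator in $R$. Hence $A_J$ is the Ore localization of $R$ at those homogeneous elements which become units. The types are given by (1.7). ∎

## 3. Extensions and links

We regard $T_J$-modules as $A$-modules. Every simple $A$-module is a $T_J$-module for exactly one $J$, namely the one whose stratum contains its annihilator. Indeed, the elements of $\mathcal E_J$ are normal modulo $J$, so they act bijectively on it. For a left $T_J$-module $M$, let ${}^\beta M$ be $M$ with $t$ acting as $\sigma_\beta^{-1}(t)$.

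**3.1. Lemma.** *Let $D=T\otimes N$ be an algebra in which $N$ is connected $Q^+$-graded and $nt=\sigma_\beta(t)n$ for $n\in N_\beta$. Put $\Omega_{i,\beta}=\operatorname{Tor}_i^N(k,k)_\beta$. For $T$-modules on the appropriate sides, viewed as $D$-modules killed by $N_{>0}$,*
$$\operatorname{Ext}^n_D(M,M')\cong\prod_{i+j=n,\ \beta}\operatorname{Hom}_k\bigl(\Omega_{i,\beta},\operatorname{Ext}_T^j({}^\beta M,M')\bigr),$$
$$\operatorname{Tor}_n^D(M'',M)\cong\bigoplus_{i+j=n,\ \beta}\Omega_{i,\beta}\otimes\operatorname{Tor}^T_j(M'',{}^\beta M).$$
*Further, $\operatorname{pd}_DM\le\operatorname{pd}_Nk+\operatorname{pd}_TM$.*

*Proof.* For a graded left $N$-module $X$, make $X\otimes M$ a $D$-module by
$$n(x\otimes m)=nx\otimes m,\qquad t(x\otimes m)=x\otimes\sigma_\beta^{-1}(t)m\quad(x\in X_\beta).$$
This construction is exact in both variables. If $X$ is free on one generator of degree $\beta$, then $X\otimes M\cong D\otimes_T{}^\beta M$.

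Tensor a minimal graded free resolution of $k$ over $N$ with a projective resolution of $M$ over $T$. The total complex is a projective resolution of $M$ over $D$. By minimality, the differentials from the first resolution vanish under $\operatorname{Hom}_D(-,M')$ and under $M''\otimes_D-$. All three assertions follow. ∎

**3.2. Lemma.** *If $J\ne J'$, all Ext and Tor groups over $A$ between a $T_J$-module and a $T_{J'}$-module vanish.*

*Proof.* Let $J=I_{u,v}$ and $J'=I_{u',v'}$ with $u\ne u'$. After interchanging them, we may assume $u\rho-u'\rho\notin Q^+$. Take $c\in\mathcal C_u(R^+)\cap R^+_\rho$. Then $c\in J'$. The powers of $c$ form an Ore set, because every element of $\mathcal C_u(R^+)$ divides one of them. The cases $v\ne v'$ and $A=C_y$ are handled in the same way.

So in all cases there is an element $c$, generating an Ore set, which is invertible on one module $M$ and zero on the other module $M'$. Put $A'=A[c^{-1}]$. Localization kills $M'$, so the Tor groups and $\operatorname{Ext}_A^*(M',M)$ vanish.

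Next, $A'=\bigcup_nAc^{-n}$, and the transition maps of the system $\operatorname{Hom}_A(Ac^{-n},M')$ are zero. Hence $\operatorname{Ext}^*_A(A',M')=0$. Since $M$ has a free $A'$-resolution, $\operatorname{Ext}_A^*(M,M')=0$ as well. ∎

**3.3. Theorem.** *Every $A$-module of finite length is a direct sum of modules each of which has all its composition factors in one stratum. For $T_J$-modules, the formulas of Lemma 3.1 compute Ext and Tor over $A$, with $T=T_J$ and $N=N_J$.*

*Proof.* The first statement follows from Lemma 3.2. Ext and Tor between $A_J$-modules are the same over $A$ as over the Ore localization $A_J$. So the second follows from Theorem 2.4 and Lemma 3.1. ∎

**3.4.** Let $\Sigma(z)$ be the set of *indecomposable* roots of $\Phi_z$, those which are not a sum of two roots in $\Phi_z$. Put $\Sigma(J_x)=\Sigma(x)$, and let $\Sigma(I_{u,v})$ be the multiset $\Sigma(uw_0)\sqcup\Sigma(vw_0)$.

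**Lemma.** *The degrees of $\operatorname{Tor}_1^{N_J}(k,k)$, counted with multiplicity, form $\Sigma(J)$.*

*Proof.* It suffices to compute $N_{>0}/N_{>0}^2$ for $N=U[z]$. This space is spanned by the root vectors $E_\delta$ with $\delta\in\Phi_z$.

If $\delta$ is decomposable, write $\delta=\beta_i+\beta_j$ within $\Phi_z$, with $j-i>0$ minimal. The minimal pair formula [5, Theorem 4.10] says that a $q$-commutator of $E_{\beta_i}$ and $E_{\beta_j}$ equals $[p+1]_qE_\delta$ for some $p\ge0$. So $E_\delta\in N_{>0}^2$.

Conversely, suppose $E_\delta\in N_{>0}^2$. Then $\delta$ is a sum of at least two roots of $\Phi_z$. One of them, say $\beta$, satisfies $(\delta,\beta)>0$. So $\delta-\beta$ is a root. Being a sum of roots in $\Phi_z$, it lies in $\Phi_z$. Hence $\delta$ is decomposable. ∎

In particular, for simple modules $M,M'$ in the stratum of $J$,
$$\operatorname{Ext}^1_A(M,M')\cong\operatorname{Ext}^1_{T_J}(M,M')\oplus\bigoplus_{\beta\in\Sigma(J)}\operatorname{Hom}_A({}^\beta M,M').$$

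**3.5.** There is a *link* $P\rightsquigarrow P'$ if $(P\cap P')/PP'$ has a nonzero factor bimodule which is torsionfree over $A/P$ on the left and over $A/P'$ on the right [13]. The connected components of the resulting graph are the *cliques*.

Put $\kappa(P)=\operatorname{Fract}A/P$. Then
$$\operatorname{Tor}_1^A(\kappa(P),\kappa(P'))=\kappa(P)\otimes_A\frac{P\cap P'}{PP'}\otimes_A\kappa(P'),$$
and this is nonzero exactly when $P\rightsquigarrow P'$. Indeed, if it is nonzero, the image of $P\cap P'$ in it is a suitable bimodule. Conversely, let $Y$ be a suitable bimodule. Regular elements of $A/P'$ act injectively on the nonzero finite length module $\kappa(P)\otimes_AY$, hence bijectively. So this module survives tensoring with $\kappa(P')$.

**3.6. Theorem.** *Primes in different strata are not linked. For $P,P'\in\operatorname{spec}_JA$, the left $\kappa(P)$-module $\operatorname{Tor}_1^A(\kappa(P),\kappa(P'))$ is free of rank*
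$$\#\{\beta\in\Sigma(J)\mid P=\sigma_\beta(P')\}+\delta_{P,P'}\operatorname{ht}(P/J).$$
*Thus $P\rightsquigarrow P'$ if and only if $P=\sigma_\beta(P')$ for some $\beta\in\Sigma(J)$, or $P=P'\ne J$.*

*Proof.* The first statement is Lemma 3.2. Put $T=T_J$. By Theorem 3.3 and Lemma 3.4, the module in question is
$$\operatorname{Tor}_1^T(\kappa(P),\kappa(P'))\oplus\bigoplus_{\beta\in\Sigma(J)}\kappa(P)\otimes_T\kappa(\sigma_\beta P').$$

Two distinct primes of $T$ are distinguished by a central element. So all Tor groups over $T$ between their quotient rings vanish. Also, $\kappa(P)\otimes_T\kappa(P)=\kappa(P)$.

Finally, write $PT=\mathfrak pT$ with $\mathfrak p$ prime in $Z=Z(T)$. Since $T$ is free over $Z$,
$$\operatorname{Tor}_1^T(\kappa(P),\kappa(P))=(\mathfrak p/\mathfrak p^2)\otimes_{Z/\mathfrak p}\kappa(P).$$
As $Z$ is regular, this is free of rank $\operatorname{ht}\mathfrak p=\operatorname{ht}(P/J)$. ∎

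**3.7. Corollary.** *Let $\Pi(J)$ be the set of simple roots whose reflections occur in reduced words for $x$ (if $J=J_x$), or for $uw_0$ or $vw_0$ (if $J=I_{u,v}$). The clique of $P\in\operatorname{spec}_JA$ is $\{\sigma_\beta(P)\mid\beta\in\mathbb Z\Pi(J)\}$.*

*If $P$ is a primitive ideal of $\mathcal O_q(G)$ in the stratum of $I_{u,v}$, then its clique is a torsor under a free abelian group of rank*
$$|\Pi(I_{u,v})|-\operatorname{rank}(u-v).$$

*Proof.* The sets $\Sigma(z)$ and $\Phi_z$ span the same lattice. By induction on a reduced word, this lattice is spanned by the simple roots occurring in $z$. This proves the first statement.

A primitive ideal corresponds to a maximal ideal of $Z(T_J)$ [4, Chapter II.8], and the residue field is finite over $k$. Since $q$ is not a root of unity, $\sigma_\beta$ fixes this ideal exactly when $\beta$ is orthogonal to all left weights of $Z(T_J)$.

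By [26, Theorem 1.1], these weights span $u\ker(u-v)$ over $\mathbb Q$. The orthogonal complement of that space is $\operatorname{im}(u-v)=\operatorname{im}(uw_0-vw_0)$, which lies in $\mathbb Q\Pi(J)$. The rank formula follows. ∎

**3.8. Corollary.** *For $A=\mathcal O_q(M_{m,n}(k))$, the set $\Sigma(J_x)$ in Theorem 3.6 consists of the positive roots $\beta$ for which $J_{s_\beta x}$ is an $H$-prime immediately below $J_x$.*

*Proof.* A root $e_i-e_j\in\Phi_x$ is decomposable exactly when $x^{-1}(i)>x^{-1}(l)>x^{-1}(j)$ for some $l$ with $i<l<j$. The absence of such an $l$ is the usual criterion for a Bruhat cover. ∎

## 4. Regularity of $H$-prime factors

In this section $k$ has characteristic zero and $q$ is transcendental over $\mathbb Q$. Let $X^\pm_w$ be the closure of $\mathbf B^\pm w\mathbf B^+/\mathbf B^+$ in the flag variety, and put $X_w=X_w^+$. Translation by $w_0$ and a diagram automorphism give $X^-_{vw_0}\cong X_v$.

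**4.1.** Return to the setting of Section 1, and take $w'$ such that $X=X^{-\varepsilon}_{w'}$ contains the point $w$. By [16, Lemma A4], the intersection of $X$ with the shifted big cell at $w$ is, equivariantly for the maximal torus, the product of an affine space with
$$Y=X\cap\mathbf B^\varepsilon w\mathbf B^+/\mathbf B^+.$$

Let $\mathfrak d$ be the ideal of $S$ induced by $I^{-\varepsilon}_{w'}(\mathcal F)$. It is $L'$-stable. So Theorem 1.6(c), with the signs interchanged, gives $\mathfrak d=(\mathfrak d\cap N)S^L$. Put $\overline N=N/(\mathfrak d\cap N)$. By Theorem 1.6(b), $\overline N$ is the right weight zero part of $\mathcal G[\mathcal C^{-1}]$, where
$$\mathcal G=\mathcal F/\bigl(I_w^\varepsilon(\mathcal F)+I_{w'}^{-\varepsilon}(\mathcal F)\bigr).$$

**4.2. Lemma.** *The algebra $\overline N$ has the same character as $\mathbb Q[Y]$. If $X$ is smooth at $w$, then $\operatorname{pd}_{\overline N}k<\infty$.*

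*Proof.* Let $\mathcal O=\mathbb Q[q]_{(q-1)}$. By [15], each $U^\pm v_{z\lambda}$ is spanned by part of the global basis of $V(\lambda)$ and specializes to the classical Demazure module. The dual bases therefore give $\mathcal O$-free forms of $\mathcal F$ and $\mathcal G$ with the expected classical specializations.

The extremal basis elements are $q$-central in $\mathcal G$ by (6.3). Invert them and take right weight zero. This gives a flat $\mathcal O$-algebra $\overline N_{\mathcal O}$ with
$$k\otimes_{\mathcal O}\overline N_{\mathcal O}=\overline N,\qquad \overline N_{\mathcal O}/(q-1)=\mathbb Q[Y].$$
Each weight space of $\overline N_{\mathcal O}$ is finitely generated. Indeed, in the direct system of the corresponding weight spaces of the form of $\mathcal F$, the transition maps are eventually bijective modulo $q-1$, hence bijective. So the weight spaces are free of finite rank, and the characters agree.

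If $X$ is smooth at $w$, the positively graded ring $\mathbb Q[Y]$ is a polynomial ring. A minimal graded free resolution of $\mathcal O$ over $\overline N_{\mathcal O}$ reduces modulo $q-1$ to one of $\mathbb Q$ over $\mathbb Q[Y]$. It therefore has finite length. Now tensor it with $k$. ∎

**4.3. Lemma.** *Let $J'=I_{u',v'}\subseteq J=I_{u,v}$. Then*
$$R_J/J'R_J=T_J\otimes\overline N{}^-\otimes\overline N{}^+,$$
*where $\overline N{}^+$ is the algebra of (4.1) for $X_{u'}$ at $u$, and $\overline N{}^-$ is that for $X^-_{v'w_0}$ at $vw_0$.*

*Proof.* Use the notation from the proof of Theorem 2.4. By (4.1), $I^+_{u'}(R^+)$ generates the same ideal of $T_1\otimes N^+$ as the kernel of $N^+\to\overline N{}^+$.

The ideal of $T_1\otimes N^+$ generated by $I^-_{v'w_0}(R^-)$ is $L^-$-stable. By Theorem 1.6(c), it equals $M\otimes N^+$, where $M$ is its image in $T_1$. Thus $M$ is the ideal of $T_1$ generated by $I^-_{v'w_0}(R^-)$. By (4.1), its extension to $T_J\otimes N^-$ is generated by the kernel of $N^-\to\overline N{}^-$. ∎

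**4.4. Theorem.** [$q$ transcendental over $\mathbb Q$] *The algebra $\mathcal O_q(G)/I_{u',v'}$ has finite global dimension if and only if $X_{u'}$ and $X_{v'}$ are smooth.*

*Proof.* Put $J'=I_{u',v'}$ and $A'=R/J'$. By Lemma 3.1, the trivial module has finite projective dimension over $\overline N{}^-\otimes\overline N{}^+$ exactly when it does over both factors.

*Suppose that both varieties are smooth.* The algebra $R$ has finite global dimension [9]. The base field is immaterial here, since for a Hopf algebra this dimension is the projective dimension of $k$. By Theorem 3.3, each $T_J$ also has finite global dimension. Lemmas 3.1, 4.2 and 4.3 now bound the flat dimensions over $A'$ of all $T_J$-modules, for $J\supseteq J'$.

We bound the flat dimensions of all $R/J$-modules by descending induction on $J$. For such a module $M$, the kernel and cokernel of $M\to T_J\otimes_RM$ are $\mathcal E_J$-torsion. They are therefore directed unions of modules killed by ideals $J+\langle c\rangle$ with $c\in\mathcal E_J$. Each such ideal contains a product of $H$-primes properly containing $J$.

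A bound on flat dimension is preserved by extensions and directed unions, and there are only finitely many $H$-primes. So the inductive hypothesis applies to the kernel and cokernel, and the induction goes through. Since $A'$ is noetherian, the case $J=J'$ shows that its global dimension is finite.

*Conversely, suppose that $A'$ has finite global dimension.* Then so do its localizations. Apply Lemma 3.1 to $\operatorname{Tor}(T_J,T_J)$ over the algebra of Lemma 4.3. It shows that $\operatorname{pd}_{\overline N^+}k<\infty$ for every $u\le u'$. As $\overline N{}^+$ is noetherian, its character is $1/p_u$ for a polynomial $p_u\in\mathbb Z[Q^+]$ with constant term $1$.

Let $\psi(u)\in\mathbb Z[Q]$ be the restriction to the fixed point $u$ of the equivariant $K$-class of $\mathcal O_{X_{u'}}$. It vanishes if $u\not\le u'$. If $u\le u'$, then (4.1) and Lemma 4.2 give
$$p_u\,\psi(u)=\prod_{\beta\in\Phi_{uw_0}}(1-e^\beta).$$
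Roots are primitive in $Q$. So the elements $1-e^\beta$, for $\beta\in\Phi^+$, are pairwise nonassociate primes of $\mathbb Z[Q]$. Hence $\psi(u)=\prod_{\beta\in\Psi_u}(1-e^\beta)$ for some $\Psi_u\subseteq\Phi_{uw_0}$.

Let $\beta\in\Phi_{uw_0}$, so that $s_\beta u>u$. Restriction to the torus-stable curve joining these two points gives
$$\psi(u)\equiv\psi(s_\beta u)\pmod{1-e^\beta}.$$
If $s_\beta u\not\le u'$, this forces $\beta\in\Psi_u$. If $s_\beta u\le u'$, then $\beta\notin\Psi_{s_\beta u}$ because $\beta\notin\Phi_{s_\beta uw_0}$, and so $\beta\notin\Psi_u$. Therefore
$$\Psi_u=\{\beta\in\Phi^+\mid s_\beta u\not\le u'\}.$$

Take terms of lowest order. Up to the usual sign, the equivariant multiplicity of $X_{u'}$ at $u$ is $\prod\beta^{-1}$, the product being over the $\beta\in\Phi^+$ with $s_\beta u\le u'$. This is Kumar's criterion for smoothness at $u$ [18, Theorem 5.5(b)]. It holds for all $u\le u'$, so $X_{u'}$ is smooth.

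The same argument for $\overline N{}^-$, with $\mathbf B^\pm$ interchanged, shows that $X^-_{v'w_0}\cong X_{v'}$ is smooth. ∎

For $G=SL_n$, the condition says that $u'$ and $v'$ both avoid the patterns $3412$ and $4231$ [19].

## 5. Illustration: $\mathcal O_q(M_2(k))$

Write $a,b,c,d$ for $X_{11},X_{12},X_{21},X_{22}$, with the relations of [8], and let $D_q=ad-qbc$. Here $\mathfrak g=\mathfrak{sl}_4$ and $y=s_2s_1s_3s_2$. The generators $a,b,c,d$ have weights $\alpha_1+\alpha_2+\alpha_3$, $\alpha_1+\alpha_2$, $\alpha_2+\alpha_3$ and $\alpha_2$. We display two of the fourteen strata. Their algebras $T_J$ are isomorphic, but their slices and links differ.

**5.1.** Let $J=\langle b,c,d\rangle$, so that $x=s_2s_1s_3$. Then
$$A[a^{-1}]=k[a^{\pm1}]\otimes k\langle b,\ c,\ D_qa^{-1}\rangle .$$
The slice is a quantum affine space, and all three of its roots are indecomposable. The corresponding automorphisms multiply $a$ by $q^{-1}$, $q^{-1}$ and $1$.

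Put $P_t=J+\langle a-t\rangle$ for $t\in k^\times$. The links ending at $P_t$ are $P_{qt}\rightsquigarrow P_t$ and $P_t\rightsquigarrow P_t$, each of multiplicity $2$.

**5.2.** Let $J=\langle a,b,d\rangle$, so that $x=s_2s_1s_2$. Then
$$A[c^{-1}]=k[c^{\pm1}]\otimes k\langle ac^{-1},\ d\rangle,\qquad q(ac^{-1})d-d(ac^{-1})=(q-q^{-1})b .$$
The slice is $U_q^+(\mathfrak{sl}_3)$. The weight of $b$ is decomposable, so $b$ contributes no link.

Put $P_t=J+\langle c-t\rangle$. The links ending at $P_t$ start at $P_{q^{-1}t}$, $P_t$ and $P_{qt}$, each with multiplicity $1$.

## 6. Appendix. Relations in $U_q(\mathfrak g)$ and $\mathcal O_q(G)$

Some of the identities quoted here and in (3.4) are stated in the sources over $\mathbb Q(q)$. In PBW bases their coefficients lie in $\mathbb Z[q^{\pm1},(q^m-1)^{-1}\mid m\ge1]$, so they hold over $k$.

**6.1.** Extend a reduced word for $w$, of length $l$, to one for $w_0$. Let $\beta_1,\beta_2,\dots$ be the resulting order on $\Phi^+$, with root vectors $E_{\beta_j}$ and $F_{\beta_j}$. Write $\tau_w$ for Lusztig's automorphism. Set
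$$L^+=k\langle E_{\beta_j}\mid j\le l\rangle=U[w],\qquad L^-=k\langle F_{\beta_j}\mid j>l\rangle .$$
These algebras have PBW bases in the displayed generators, and $L^\pm=U^\pm\cap\tau_w(U^{\le0})$; see [23, Propositions 2.10 and 2.12]. The remaining root vectors kill $v_{w\lambda}$, so $U^\pm v_{w\lambda}=L^\pm v_{w\lambda}$.

**6.2.** By [23, Lemma 2.8], $\Delta(\tau_w(U^{\le0}))\subseteq\tau_w(U^{\le0})\otimes U$. Together with (6.1), this gives, for $x$ of weight $\gamma$,
$$\Delta(x)\in K_\gamma\otimes x+L^+_{>0}U^0\otimes U^+\quad(x\in L^+),$$
$$\Delta(x)\in1\otimes x+L^-_{>0}\otimes U^{\le0}\quad(x\in L^-).$$

**6.3.** The quasi-$R$-matrix $\Theta$ is a product, over $j$, of power series in $F_{\beta_j}\otimes E_{\beta_j}$ with constant term $1$ [12, 8.30]. Write $\Theta=1\otimes1+\sum_i\Theta_i^-\otimes\Theta_i^+$, with $\Theta_i^\pm$ of weight $\pm\gamma_i\ne0$.

Let $a,b\in R$ have left weights $\nu,\nu'$ and right weights $\mu,\mu'$. If $a\in R^-$ or $b\in R^+$, then
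$$ab=q^{(\mu,\mu')-(\nu,\nu')}\,ba+\sum_iq^{(\mu,\mu')-(\nu+\gamma_i,\nu'-\gamma_i)}\,(b\cdot\Theta_i^+)(a\cdot\Theta_i^-).$$
To see this, take matrix coefficients of the braiding [12, Theorem 7.3]. The element $\Theta$ fixes $m\otimes m'$ whenever $m$ is a lowest weight vector or $m'$ is a highest weight vector.

**6.4. Lemma.** *Let $\{L,L'\}=\{L^+,L^-\}$ and $\gamma\in Q$. For sufficiently dominant $\lambda$, the map $x\otimes y\mapsto xyv_{w\lambda}$ is a bijection $(L\otimes L')_\gamma\to V(\lambda)_{w\lambda+\gamma}$.*

*Proof.* By the PBW theorem, $L\otimes L'\otimes U^0$ is a direct summand of $U$ as a right $U^0$-module. It lies in $\tau_w(U^{\le0})$. In each weight these two $U^0$-modules are free of the same finite rank, because $\Phi_w\sqcup-\Phi_{ww_0}=w\Phi^-$. Hence they coincide, and our map is surjective.

For sufficiently dominant $\lambda$ we have $\dim V(\lambda)_{w\lambda+\gamma}=\dim U^-_{w^{-1}\gamma}=\dim(L\otimes L')_\gamma$. So the map is bijective. ∎

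**6.5.** We recall why $\mathcal C=\mathcal C_w(\mathcal F)$ is an Ore set (cf. [14, Lemma 9.1.10]). Fix $c\in\mathcal C$ and $\gamma\in Q$. Since $R$ is a domain, a dimension count using Lemma 6.4 shows that, for sufficiently dominant $\lambda$, the part of $\mathcal F_\lambda$ of left weight $w\lambda+\gamma$ lies in $c\mathcal F\cap\mathcal Fc$.

Let $a\in R$ and $d\in\mathcal C\cap\mathcal F_\lambda$. Formula (6.3) and its inverse, obtained by iteration, write $ad$ as a sum of terms $(d\cdot x)a'$, and $da$ as a sum of terms $a'(d\cdot x)$. Here $a'\in a\cdot U$, and the weights of the elements $x$ lie in a finite set independent of $\lambda$. So $ad\in cR$ and $da\in Rc$ for sufficiently dominant $\lambda$. If $a\in\mathcal F$, the same computation takes place inside $\mathcal F$.

## References

1. A. Berenstein and K. Schmidt, *Factorizable module algebras*, Int. Math. Res. Not. (2019).
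2. K. A. Brown and F. du Cloux, *On the representation theory of solvable Lie algebras*, Proc. London Math. Soc. 57 (1988).
3. K. A. Brown and K. R. Goodearl, *Prime spectra of quantum semisimple groups*, Trans. Amer. Math. Soc. 348 (1996).
4. K. A. Brown and K. R. Goodearl, *Lectures on Algebraic Quantum Groups*, Birkhäuser, 2002.
5. J. Brundan, A. Kleshchev and P. J. McNamara, *Homological properties of finite-type Khovanov–Lauda–Rouquier algebras*, Duke Math. J. 163 (2014).
6. K. Casteels, *Quantum matrices by paths*, Algebra Number Theory 8 (2014).
7. S. Fryer and M. Yakimov, *Separating Ore sets for prime ideals of quantum algebras*, arXiv:1602.05052.
8. K. R. Goodearl and T. H. Lenagan, *Prime ideals invariant under winding automorphisms in quantum matrices*, arXiv:math/0110072.
9. K. R. Goodearl and J. J. Zhang, *Homological properties of quantized coordinate rings of semisimple groups*, arXiv:math/0510420.
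10. M. Gorelik, *The prime and the primitive spectra of a quantum Bruhat cell translate*, J. Algebra 227 (2000).
11. T. J. Hodges, T. Levasseur and M. Toro, *Algebraic structure of multiparameter quantum groups*, Adv. Math. 126 (1997).
12. J. C. Jantzen, *Lectures on Quantum Groups*, Amer. Math. Soc., 1996.
13. A. V. Jategaonkar, *Localization in Noetherian Rings*, Cambridge Univ. Press, 1986.
14. A. Joseph, *Quantum Groups and Their Primitive Ideals*, Springer, 1995.
15. M. Kashiwara, *The crystal base and Littelmann's refined Demazure character formula*, Duke Math. J. 71 (1993).
16. D. Kazhdan and G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. 53 (1979).
17. A. Knutson, A. Woo and A. Yong, *Singularities of Richardson varieties*, Math. Res. Lett. 20 (2013).
18. S. Kumar, *The nil Hecke ring and singularity of Schubert varieties*, Invent. Math. 123 (1996).
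19. V. Lakshmibai and B. Sandhya, *Criterion for smoothness of Schubert varieties in $Sl(n)/B$*, Proc. Indian Acad. Sci. Math. Sci. 100 (1990).
20. S. Launois, *Les idéaux premiers invariants de $O_q(\mathcal M_{m,p}(\mathbb C))$*, J. Algebra 272 (2004).
21. J.-H. Lu and S. Yu, *Bott–Samelson atlases, total positivity, and Poisson structures on some homogeneous spaces*, arXiv:1906.03480.
22. A. Mériaux and G. Cauchon, *Admissible diagrams in $U_q^w(\mathfrak g)$ and combinatoric properties of Weyl groups*, Represent. Theory 14 (2010).
23. T. Tanisaki, *Modules over quantized coordinate algebras and PBW-bases*, arXiv:1409.7973.
24. M. Yakimov, *Invariant prime ideals in quantizations of nilpotent Lie algebras*, Proc. London Math. Soc. 101 (2010).
25. M. Yakimov, *A proof of the Goodearl–Lenagan polynormality conjecture*, Int. Math. Res. Not. (2013).
26. M. Yakimov, *On the spectra of quantum groups*, Mem. Amer. Math. Soc. 229 (2014), arXiv:1106.3821.
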